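\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\la}{\bar\lambda}
\newcommand{\ld}{\lambda}
\newcommand{\ra}{\bar\rho}
\newcommand{\rd}{\rho}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\mon}[1]{\langle #1\rangle}
\newcommand{\mNC}{\mathrm{mNC}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rt}{rt}
\DeclareMathOperator{\fst}{fst}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\set}{set}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\des}{des}
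\DeclareMathOperator{\asc}{asc}

\begin{document}

\title[Labeled binary trees and a telescoping sum]{Labeled binary trees, a telescoping sum, and Schur positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E05, 05A19; Secondary 05A15, 05C05}
\keywords{labeled trees, canopy, ribbon Schur functions, Schur positivity}

\begin{abstract}
Gessel conjectured in 1995 that the generating function for labeled binary trees, weighted by their left and right ascents and descents, is Schur positive, and that it remains so when the canopy is fixed.
Gessel, Griffin, and Tewari proved both statements by finding explicit expansions in ribbon Schur functions. Their proof for a fixed canopy rests on an intricate bijection.
We give a short proof of the same expansions, in which the bijection is replaced by one telescoping sum along the left branch of a tree.
The argument also yields their commutative and noncommutative functional equations.
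\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
Counting words by their descents goes back to MacMahon \cite{MacMahon}, and the words with a given descent set are enumerated by a ribbon Schur function.
A word is a labeled path, so one may ask how much of this theory survives when the path is allowed to branch.
This article concerns the answer for binary trees.

Throughout, a \emph{tree} is a nonempty plane binary tree whose nodes carry labels from the set $\bP$ of positive integers. Labels may repeat, and a node may have a left child, a right child, both, or neither.
For $a,b\in\bP$, put
\[
L(a,b)=\begin{cases}\la&\text{if }a\le b,\\ \ld&\text{if }a>b,\end{cases}
\qquad\qquad
R(a,b)=\begin{cases}\ra&\text{if }a\le b,\\ \rd&\text{if }a>b.\end{cases}
\]
The edge from a left child labeled $a$ to its parent labeled $b$ has weight $L(a,b)$, and the edge from a parent labeled $a$ to its right child labeled $b$ has weight $R(a,b)$.
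Let $\wt(T)$ be the product of the edge weights of $T$, and let $x^T$ be the monomial with one factor $x_a$ for each node labeled $a$.
Gessel introduced the series
\[
G=\sum_T\wt(T)\,x^T .
\]
He found a functional equation for its exponential specialization, which was proved again by Kalikow \cite{Kalikow} and Drake \cite{Drake}. He also noticed connections with deformations of the braid arrangement, later explained by Bernardi \cite{Bernardi}.

List the nodes of $T$ in inorder as $v_1,\dots,v_n$. The \emph{canopy} of $T$ is the word $\nu_1\cdots\nu_{n-1}$, where $\nu_i=D$ if $v_i$ has a right child and $\nu_i=U$ otherwise.
Write $G_n$ for the part of $G$ coming from trees with $n$ nodes, and $G_{n,\nu}$ for the part of $G_n$ coming from trees with canopy $\nu$.
Gessel conjectured that $G$, and even each $G_{n,\nu}$, is Schur positive.
Gessel, Griffin, and Tewari \cite{GGT} settled these conjectures in the following explicit form.
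The sums run over decorated noncrossing partitions, whose definitions are recalled in Section~\ref{sec:partitions}, and the products run over blocks.

\begin{theorem}[{\cite[Theorems 1.5 and 1.6]{GGT}}]\label{thm:main}
If $n\ge1$ and $\nu\in\{U,D\}^{n-1}$, then
\[
G_{n,\nu}=\sum_{\pi^*\in\mNC^*(n,\nu)}\wt(\pi^*)\prod_{B\in\pi^*}r_{c(B)}.
\]
In particular, $G_{n,\nu}$ is a linear combination of ribbon Schur functions with coefficients in $\bN[\la,\ld,\ra,\rd]$, and so it is Schur positive.
\end{theorem}

\begin{corollary}[{\cite[Theorems 1.2 and 1.4]{GGT}}]\label{cor:all}
If $n\ge 1$, then
\[
G_n=\sum_{\pi\in\mNC(n)}\wt(\pi)\prod_{B\in\pi}r_{c(B)}.
\]
In particular, $G$ expands in ribbon Schur functions, and hence in Schur functions, with coefficients in $\bN[\la\ra,\ld\rd,\la+\ra,\ld+\rd]$.
\end{corollary}

Our purpose is to give a short proof of these results.
We record the labels and the canopy of a tree in a single word in noncommuting letters $U,D,\bx_1,\bx_2,\dots$.
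If $T$ has labels $w_1,\dots,w_n$ in inorder and canopy $\nu$, set
\[
\mon{T}=\wt(T)\,\bx_{w_1}\nu_1\,\bx_{w_2}\nu_2\cdots\nu_{n-1}\,\bx_{w_n},
\qquad\text{and let}\qquad
\bG=\sum_T\mon{T}.
\]
Everything is deduced from the following equation.

\begin{theorem}\label{thm:nc}
Let $M(a,b)=L(a,b)\,U+R(a,b)\,D+L(a,b)R(a,b)\,D\,\bG\,U$. Then
\[
\bG=\sum_{m\ge1}\ \sum_{w\in\bP^m}\bx_{w_1}M(w_1,w_2)\,\bx_{w_2}\cdots M(w_{m-1},w_m)\,\bx_{w_m}.
\]
\end{theorem}

\noindent At $U=D=1$ this is the noncommutative equation of \cite[Section 7.4]{GGT}. It also gives both commutative equations of that paper.

\begin{corollary}[{\cite[Theorems 1.1 and 1.3]{GGT}}]\label{cor:fe}
Let $s=\la\ra G+\la+\ra$ and $t=\ld\rd G+\ld+\rd$, and let $H(z)=\prod_{a\ge1}(1-zx_a)^{-1}$. Then
\[
G=\sum_{m\ge1}\sum_{\alpha\vDash m}s^{m-\ell(\alpha)}t^{\ell(\alpha)-1}r_\alpha
\qquad\text{and}\qquad
\frac{(1+\la G)(1+\ra G)}{(1+\ld G)(1+\rd G)}=H(s-t).
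\]
\end{corollary}

There are two arguments in \cite{GGT}.
The first uses marked trees, increasing trees, and a formula of MacMahon. It proves Corollary~\ref{cor:fe} and the Schur positivity of $G$, but does not track the canopy.
The second is a bijection from trees to alternating sequences of lattice paths and trees, and Theorem~\ref{thm:nc} is the identity that this bijection expresses.
It classifies nodes by twelve patterns of three labels and cuts the tree at the maximal ``prunable'' nodes. Bijectivity is shown with a variant of the Push-Glide algorithm of Pr\'eville-Ratelle and Viennot \cite{PRV} and a Catalan count.
This approach, first sketched in \cite{GGT-abstract}, is the only earlier route to Theorem~\ref{thm:main} that we know.

What is new here is the proof of Theorem~\ref{thm:nc}.
We remove the first node of a tree in inorder. The resulting recursion has the desired form except for one factor, which involves the root of a subtree, and a telescoping sum corrects this factor.
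Two ingredients have precedents.
Lemma~\ref{lem:three} is the three-node case of the theorem, which is checked pattern by pattern in \cite[Example 7.2]{GGT}.
A recursion of the same shape as our \eqref{eq:recursion}, run from the other end of the tree, was found for Smirnov trees by Konvalinka and Tewari \cite[Theorem 3.1]{KT}, who prove it by a bijection with fifteen cases.
We use no result of either paper. The only fact that we quote without proof is the Schur positivity of ribbon Schur functions.

\smallskip
\noindent{\bf Outline of the article.}
Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:equations} contains the telescoping argument and proves Theorem~\ref{thm:nc} and Corollary~\ref{cor:fe}.
Section~\ref{sec:partitions} describes the partitions that index the ribbon expansions, and Section~\ref{sec:expansions} reads off those expansions from Theorem~\ref{thm:nc}.
Section~\ref{sec:final} contains two remarks that are not needed for the proofs.

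\section{Combinatorial preliminaries}\label{sec:prelim}
All our series are formal, over the commutative ring $\bZ[\la,\ld,\ra,\rd]$.
In each sum below, a given monomial occurs in only finitely many terms, so the terms may be regrouped freely.

\subsection{Words and ribbon Schur functions}\label{subsec:ribbons}
For $w\in\bP^m$, let $x^w=x_{w_1}\cdots x_{w_m}$ and $\Des(w)=\{p: w_p>w_{p+1}\}$.
A composition $\alpha=(\alpha_1,\dots,\alpha_k)\vDash m$ has length $\ell(\alpha)=k$, and it is determined by the subset
$\set(\alpha)=\{\alpha_1+\dots+\alpha_i:1\le i<k\}$ of $[m-1]=\{1,\dots,m-1\}$.
Its \emph{ribbon Schur function} is
\begin{equation}\label{eq:ribbon}
r_\alpha=\sum_{w\in\bP^m,\ \Des(w)=\set(\alpha)}x^w .
\end{equation}
This is a symmetric function, in which the coefficient of the Schur function $s_\mu$ is the number of standard Young tableaux of shape $\mu$ with descent set $\set(\alpha)$ \cite[Equation 2.2.4]{Wachs}. Thus $r_\alpha$ is Schur positive.
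By \eqref{eq:ribbon}, a product $r_\alpha r_\beta$ is a sum of two ribbon Schur functions, according to whether the concatenation of two words has a descent at the junction.

\subsection{Trees and grafting}\label{subsec:trees}
The \emph{inorder} of a tree lists the left subtree of the root in inorder, then the root, and then the right subtree in inorder.
The \emph{left branch} is the path that starts at the root and follows left edges as far as possible. It ends at the first node in inorder, which we call the \emph{first node}.
We write $\rt T$ for the label of the root of $T$ and $\fst T$ for the label of its first node.

Given trees $S$ and $T$, let $S/T$ be the tree obtained by making the root of $S$ the left child of the first node of $T$. This is the ``over'' operation of Loday and Ronco \cite{LR}.
The inorder of $S/T$ lists $S$ and then $T$. The last node of $S$ has no right child, and the only new edge is a left edge. Hence
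\begin{equation}\label{eq:graft}
\mon{S/T}=L(\rt S,\fst T)\,\mon{S}\,U\,\mon{T}.
\end{equation}
The factorizations $V=S/T$ of a given tree $V$ correspond bijectively to the edges of its left branch: delete the edge, and let $S$ and $T$ be the parts below and above it.

\section{Functional equations for \texorpdfstring{$\bG$ and $G$}{G}}\label{sec:equations}
The order on the labels enters the proof of Theorem~\ref{thm:nc} only through the following observation.

\begin{lemma}\label{lem:three}
If $R(a,b)\ne R(a,c)$, then $L(b,c)=L(a,c)$.
\end{lemma}
\begin{proof}
Either $b<a\le c$, and both sides are $\la$, or $c<a\le b$, and both sides are $\ld$.
\end{proof}

The next lemma is the main step. It trades the label of a root for the label of a first node.

\begin{lemma}\label{lem:telescope}
For every $a\in\bP$, with $S$ and $T$ ranging over all trees,
\begin{equation}\label{eq:trade}
\begin{split}
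&\sum_S R(a,\rt S)\,\mon{S}+\sum_{S,T}R(a,\rt S)\,L(a,\fst T)\,\mon{S}\,U\,\mon{T}\\
&\qquad=\sum_T R(a,\fst T)\,\mon{T}+\sum_{S,T}R(a,\fst T)\,L(a,\fst T)\,\mon{S}\,U\,\mon{T}.
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
Let $V$ be a tree, and let $b_1,\dots,b_m$ be the labels on its left branch from bottom to top, so that $b_1=\fst V$ and $b_m=\rt V$.
As $V=S/T$ runs over the factorizations of $V$, the pair $(\rt S,\fst T)$ runs over $(b_k,b_{k+1})$ for $1\le k<m$. We therefore have the telescoping sum
\[
R(a,\fst V)-R(a,\rt V)=\sum_{S/T=V}\bigl(R(a,\rt S)-R(a,\fst T)\bigr).
\]
Multiply by $\mon{V}$, and expand $\mon{V}$ on the right by \eqref{eq:graft}.
In every nonzero term, Lemma~\ref{lem:three} gives $L(\rt S,\fst T)=L(a,\fst T)$. Thus
\begin{multline*}
\bigl(R(a,\fst V)-R(a,\rt V)\bigr)\mon{V}\\
=\sum_{S/T=V}\bigl(R(a,\rt S)-R(a,\fst T)\bigr)L(a,\fst T)\,\mon{S}\,U\,\mon{T}.
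\end{multline*}
Now sum over all $V$. Each pair $(S,T)$ occurs exactly once, and moving the negative terms to the opposite sides gives \eqref{eq:trade}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nc}]
Let $\bF_a$ be the sum of $\mon{V}$ over the trees $V$ with $\fst V=a$.
The first node $v$ of such a tree has no left child. Let $S$ be the right subtree of $v$, and let $T$ be what remains of $V$ when $v$ and $S$ are deleted.
Each of $S$ and $T$ is either absent or an arbitrary tree. Together they determine $V$, because the parent of $v$, if there is one, is the first node of $T$.
The inorder of $V$ lists $v$, then $S$, then $T$. The four cases (neither present, only $T$, only $S$, both) give
\begin{align*}
\bF_a={}&\bx_a+\bx_a\,U\sum_T L(a,\fst T)\,\mon{T}\\
&+\bx_a\,D\Bigl(\sum_S R(a,\rt S)\,\mon{S}+\sum_{S,T}R(a,\rt S)\,L(a,\fst T)\,\mon{S}\,U\,\mon{T}\Bigr).
\end{align*}
The expression in parentheses is the left side of \eqref{eq:trade}; replace it by the right side.
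The sum over $S$ is now just $\bG$. Grouping the trees $T$ by $b=\fst T$, we get
\begin{equation}\label{eq:recursion}
\bF_a=\bx_a+\sum_{b\ge1}\bx_a\,M(a,b)\,\bF_b .
\end{equation}
Substitute \eqref{eq:recursion} into itself repeatedly. This converges, since each substitution raises the degree of the remainder. Summing over $a$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fe}]
Set $U=D=1$ and $\bx_a=x_a$. Then $\bG$ becomes $G$, and $M(a,b)$ becomes $s$ if $a\le b$ and $t$ if $a>b$.
Theorem~\ref{thm:nc} and \eqref{eq:ribbon} give the first equation.

For the second, let $F_a$ be the image of $\bF_a$, and put $y_a=1+t\sum_{b<a}F_b+s\sum_{b\ge a}F_b$.
By \eqref{eq:recursion} we have $F_a=x_ay_a$, so
\[
y_{a+1}=y_a-(s-t)F_a=\bigl(1-(s-t)x_a\bigr)y_a .
\]
Since $y_1=1+sG$ and $y_a$ tends coefficientwise to $1+tG$, it follows that $1+sG=(1+tG)H(s-t)$.
Finally, $1+sG=(1+\la G)(1+\ra G)$ and $1+tG=(1+\ld G)(1+\rd G)$.
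\end{proof}

\section{Interlacing partitions}\label{sec:partitions}
We now recall from \cite[Section 4]{GGT} the objects that appear in Theorem~\ref{thm:main} and Corollary~\ref{cor:all}.

\subsection{The outer block}
A \emph{crossing} in a set partition of $[n]$ is a quadruple $i<j<k<l$ with $i,k$ in one block and $j,l$ in another.
A partition is \emph{interlacing} if it has no crossing and there is no $i$ such that $i$ is the maximum of a block and $i+1$ is the minimum of a block.
We identify partitions of other intervals of integers with partitions of $[n]$ by translation.
An \emph{arc} is a pair $i<j$ of consecutive elements of a block. It is \emph{short} if $j=i+1$. Otherwise it is \emph{long}, and the interval $\{i+1,\dots,j-1\}$ beneath it is a \emph{gap} of the block.

\begin{lemma}\label{lem:outer}
A partition of $[n]$ is interlacing if and only if it consists of a block containing $1$ and $n$, called the \emph{outer block}, together with an interlacing partition of each gap of that block.
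\end{lemma}
\begin{proof}
In an interlacing partition, let $B$ be the block of $1$, and let $i=\max B$.
If $i<n$, then $i+1$ is not the minimum of its block. That block then contains some $j$ with $1<j<i$, and $1<j<i<i+1$ is a crossing.
So $n\in B$. Every other block lies in a single gap of $B$, since it does not cross $B$.

Now take any partition in which a block $B$ contains $1$ and $n$ and every other block lies in a gap of $B$.
A crossing can only involve two blocks in the same gap.
If $i$ is the maximum of a block and $i+1$ is the minimum of a block, then neither lies in $B$, so they too are in the same gap.
Hence the partition is interlacing exactly when its restrictions to the gaps are.
\end{proof}

\subsection{Marks and labels}
A \emph{marked interlacing partition} $\pi$ is an interlacing partition in which some arcs are marked. (In \cite{GGT} the mark is placed on the left endpoint of the arc.)
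Let $\mNC(n)$ be the set of these partitions of $[n]$.
For a block $B$, let $c(B)$ be the composition of $|B|$ such that $p\in\set(c(B))$ if and only if the $p$th arc of $B$ from the left is marked.

An \emph{augmented interlacing partition} $\pi^*$ is a marked one in which every short arc also has a label, $U$ or $D$.
The weights $\wt(\pi^*)$ and $\wt(\pi)$ are the products over all arcs of the entries in the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|cccc}
 &\text{short, label }U&\text{short, label }D&\text{short, no label}&\text{long}\\ \hline
\text{unmarked}&\la&\ra&\la+\ra&\la\ra\\
\text{marked}&\ld&\rd&\ld+\rd&\ld\rd
\end{array}
\]

The word $\can(\pi^*)\in\{U,D\}^{n-1}$, denoted $w(\pi^*)$ in \cite{GGT}, is defined recursively by reading the arcs of the outer block from left to right.
A short arc contributes its label. A long arc contributes $D\can(\sigma^*)\,U$, where $\sigma^*$ is the augmented interlacing partition beneath it.
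Let $\mNC^*(n,\nu)$ be the set of augmented interlacing partitions $\pi^*$ of $[n]$ with $\can(\pi^*)=\nu$.

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:all}}\label{sec:expansions}
It remains to observe that trees and augmented interlacing partitions satisfy the same equation.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replace each $\bx_a$ by the variable $x_a$, which commutes with everything, while $U$ and $D$ still do not commute with each other.
Then $\bG$ becomes $\sum_{n,\nu}G_{n,\nu}\,\nu$.
Grouping the words in Theorem~\ref{thm:nc} by descent set shows that this series is a solution $X$ of
\begin{equation}\label{eq:X}
X=\sum_{m\ge1}\sum_{\alpha\vDash m}r_\alpha\,N_{\alpha,1}\cdots N_{\alpha,m-1},
\end{equation}
where
\[
N_{\alpha,p}=\begin{cases}
\la\,U+\ra\,D+\la\ra\,DXU&\text{if }p\notin\set(\alpha),\\
\ld\,U+\rd\,D+\ld\rd\,DXU&\text{if }p\in\set(\alpha).
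\end{cases}
\]
The solution is unique, because \eqref{eq:X} expresses the coefficient in $X$ of each word in $U$ and $D$ through the coefficients of shorter words.

Now consider the sum over all augmented interlacing partitions
\[
P=\sum_{\pi^*}\wt(\pi^*)\Bigl(\prod_{B\in\pi^*}r_{c(B)}\Bigr)\can(\pi^*).
\]
By Lemma~\ref{lem:outer}, each $\pi^*$ is built in exactly one way as follows.
First choose the size $m$ of the outer block $B$ and the composition $\alpha=c(B)$. This contributes $r_\alpha$ and determines which arcs of $B$ are marked.
Then decide, for each $p\in[m-1]$, whether the $p$th arc of $B$ is short with label $U$, short with label $D$, or long with an arbitrary augmented interlacing partition beneath it.
These choices contribute the three terms of $N_{\alpha,p}$ with $X=P$.
So $P$ also solves \eqref{eq:X}, and comparing coefficients of $\nu$ gives the formula for $G_{n,\nu}$.
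The positivity statements follow from Subsection~\ref{subsec:ribbons}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Sum Theorem~\ref{thm:main} over $\nu$, and collect the terms with the same underlying $\pi\in\mNC(n)$.
The compositions $c(B)$ do not depend on the labels of the short arcs, and summing $\wt(\pi^*)$ over these labels gives $\wt(\pi)$.
This weight is a product of factors $\la\ra$, $\ld\rd$, $\la+\ra$, and $\ld+\rd$, so Subsection~\ref{subsec:ribbons} again gives the last assertion.
\end{proof}

\begin{example}
Two trees have canopy $DU$ and labels $a,b,c$ in inorder. The coefficient of $\bx_aD\,\bx_bU\bx_c$ in Theorem~\ref{thm:nc} is the identity
\[
R(a,c)L(b,c)+R(a,b)L(a,c)=R(a,b)L(b,c)+R(a,c)L(a,c),
\]
which restates Lemma~\ref{lem:three}. Multiplying by $x_ax_bx_c$ and summing gives
\[
G_{3,DU}=\ra\la\,r_{3}+\ra\ld\,r_{21}+\rd\la\,r_{12}+\rd\ld\,r_{111}+(\la\ra\,r_2+\ld\rd\,r_{11})\,r_1 .
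\]
The first four terms come from the markings of the partition $123$, and the last two from the markings of $13/2$.
\end{example}

\section{Final remarks}\label{sec:final}
We close with two by-products.

\begin{enumerate}
\item The subtraction in the proof of Lemma~\ref{lem:telescope} can be replaced by a bijection.
Fix $a$ and $V$, and let $b_1,\dots,b_m$ be as in that proof.
For $1\le k<m$, let $p_k$ and $q_k$ be the terms on the left and right sides of \eqref{eq:trade} indexed by the factorization of $V$ at the $k$th edge from the bottom.
Let $p_m=R(a,b_m)\mon{V}$ and $q_0=R(a,b_1)\mon{V}$ be the terms indexed by $V$ itself.
Split $[m]$ into maximal intervals on which $R(a,b_k)$ is constant.
If $\{i+1,\dots,j\}$ is such an interval, then $p_k=q_k$ for $i<k<j$, while Lemma~\ref{lem:three} and \eqref{eq:graft} give
\[
p_j=R(a,b_j)\mon{V}=R(a,b_{i+1})\mon{V}=q_i .
\]
This matches the two sides of \eqref{eq:trade} term by term.
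The bijection of \cite{KT} involves a similar search along a path for the place where a comparison changes.

\item The functional equation for Smirnov trees \cite[Theorem 1.1]{KT} follows from Corollary~\ref{cor:fe} by a substitution.
A tree is \emph{Smirnov} if every node that shares its label with a child has two children, the left one with a larger label than the right one.
Let $K$ be the sum of $\wt(T)\,x^T$ over Smirnov trees, and let $K_a$, $K_{<a}$, and so on denote its parts with the indicated root labels.
In this remark, define $s$ and $t$ with $K$ in place of $G$.
If we attach Smirnov subtrees to a root labeled $a$, the choices that violate the condition at the root have total weight
$\la K_a(1+\ra K_{\ge a})+\ra K_a(1+\la K_{<a})=sK_a$. Subtracting them and solving for $K_a$ gives
\[
K_a=z_a(1+\la K_{\le a}+\ld K_{>a})(1+\ra K_{\ge a}+\rd K_{<a}),
\]
where $z_a=x_a/(1+sx_a)$.
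This system determines the $K_a$ from the $z_a$ degree by degree, and it is the root decomposition of arbitrary trees with node weights $z_a$.
So $K=G(z_1,z_2,\dots)$, and Corollary~\ref{cor:fe} gives $K=\sum_w s^{\asc(w)}t^{\des(w)}z^w$. Here $w$ runs over nonempty words, and $\asc$ and $\des$ count weak ascents and strict descents.
Collapse each maximal run of equal letters to one letter. Since $z_a/(1-sz_a)=x_a$, we obtain
\[
K=\sum_w s^{\asc(w)}t^{\des(w)}x^w ,
\]
summed over nonempty words in which adjacent letters are distinct. This is the equation of Konvalinka and Tewari.
\end{enumerate}

\end{document}
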